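\documentclass[twoside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tent}{tent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[A variational ratio ergodic theorem]{The variational ratio ergodic theorem holds exactly for polyhedral norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the norms for which the ratio ergodic theorem for non-singular
$\Z^d$-actions has a variational form. If the unit ball is a polytope, then for
every $q>2$ the $q$-variation of the ratios, taken over all radii, is of weak
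type $(1,1)$ and is bounded on $L^p$ for $1<p<q$, with constants independent of
the action. This also holds for $\R^d$-actions. For every other norm there are
an ergodic action and a bounded function whose ratios have infinite
$q$-variation almost surely, for every $q$. The same dichotomy holds for ball
averages with respect to arbitrary Radon measures on $\R^d$. The positive part
rests on a lemma which limits how often mass can accumulate along two parallel
hyperplanes at once. We also prove a variational form of the Chacon-Ornstein
theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be $\Z^d$ or $\R^d$, with Haar measure $du$, and let $\{T^u\}_{u\in G}$
be a measurable non-singular action on a standard $\sigma$-finite measure space
$(\Omega,\mu)$. Neither freeness nor ergodicity is assumed, and functions are
real valued. The operators
$\widehat T^uf=(f\circ T^u)\cdot\frac{d(\mu\circ T^u)}{d\mu}$ are positive
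isometries of $L^1(\mu)$. Fix a norm $\|\cdot\|$ on $\R^d$, write $B_r(x)$ for
its closed balls, and put $B_r=B_r(0)$. For $f\in L^1$ and $0\le g\in L^1$ the
ratios
\[
R_r(f,g)=\frac{\int_{B_r\cap G}\widehat T^uf\,du}{\int_{B_r\cap G}\widehat T^ug\,du},
\qquad r>0,
\]
are defined almost everywhere with respect to the measure $d\mu_g=g\,d\mu$.

\subsection{The variation of the ratios}

For $d=1$ the convergence of these ratios as $r\to\infty$ goes back to Hopf
\cite{H37} and Hurewicz \cite{H44}. In higher dimensions, sums over one-sided
cubes are ruled out by an example of Brunel and Krengel \cite{K85}. Feldman
\cite{F07} obtained convergence along symmetric cubes when the generators are
conservative, and Hochman \cite{H10} removed this hypothesis and allowed an
arbitrary norm. Rectangles and other groups are studied in
\cite{DJ16,H13,J17}.

For measure-preserving actions much more than convergence is known about the
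ordinary ergodic averages. The $q$-\emph{variation} of a family of numbers
$(a_r)$ is
\[
V_q(a_r)=\sup_{r_0<r_1<\dots<r_n}
\Big(\sum_{i=1}^n|a_{r_i}-a_{r_{i-1}}|^q\Big)^{1/q},
\]
and its number of $\lambda$-\emph{jumps}, $N_\lambda(a_r)$, is the supremum of
those $n$ for which there are $s_1<t_1\le s_2<t_2\le\dots\le s_n<t_n$ with
$|a_{t_i}-a_{s_i}|>\lambda$ for every $i$. L\'epingle \cite{L76} bounded the
$q$-variation of martingales for $q>2$. Bourgain \cite{B89} and Jones, Kaufman,
Rosenblatt and Wierdl \cite{JKRW98} did the same for ergodic averages, and
Jones, Rosenblatt and Wierdl \cite{JRW03} treated measure-preserving
$\Z^d$-actions. There is no general rate of convergence in the ergodic theorem,
and these inequalities are the usual substitute for one.

We ask whether the ratio theorem has such a form. The answer depends on the
norm. Call a norm \emph{polyhedral} if its unit ball is a polytope. Our main
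theorem covers these norms, and in particular Feldman's cubes.

\begin{thm}\label{thm:main}
Suppose that the norm is polyhedral, and let $q>2$. For every non-singular
action of $\Z^d$ or $\R^d$ and every $0\le g\in L^1(\mu)$,
\begin{align}
\mu_g\{V_q(R_r(f,g))>\alpha\}&\le\frac C\alpha\int|f|\,d\mu
&&(f\in L^1(\mu),\ \alpha>0),\label{eq:weak}\\
\|V_q(R_r(hg,g))\|_{L^p(\mu_g)}&\le C\|h\|_{L^p(\mu_g)}
&&(h\in L^p(\mu_g),\ 1<p<q).\label{eq:strong}
\end{align}
The constants depend only on $p$, $q$ and the number of facets of the unit ball.
\end{thm}

The condition $q>2$ is needed already for ordinary ergodic averages
\cite{AJS98}. The condition on the norm is also necessary, even for a purely
qualitative conclusion.

\begin{thm}\label{thm:converse}
Suppose that the norm is not polyhedral. Then there are a free, ergodic,
non-singular $\Z^d$-action on a non-atomic space, a non-zero $0\le g\in L^1$ and
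a bounded function $h$ such that, $\mu_g$-almost everywhere, the sequence
$(R_n(hg,g))_{n\ge1}$ has infinite $q$-variation for every $q<\infty$.
\end{thm}

So squares and discs in $\Z^2$ behave differently. They cannot be told apart by
the ratio theorem, by the ratio maximal inequality \cite{B83}, or by the
variational inequalities for ordinary ergodic averages.

\subsection{Averages with respect to arbitrary measures on $\R^d$}

As in \cite{H10}, transference turns the problem into one about measures on
$\R^d$. For a Radon measure $\nu$ and $x$ in its support, let
\[
A_rf(x)=\frac1{\nu(B_r(x))}\int_{B_r(x)}f\,d\nu .
\]
These are the averages in Besicovitch's differentiation theorem
\cite{B45,M47}. Most of the paper is devoted to the following estimate.

\begin{thm}\label{thm:measures}
If the norm is polyhedral, then for every Radon measure $\nu$ on $\R^d$, every
$f\in L^2(\nu)$, every $\lambda>0$ and every integer $J\ge1$,
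\begin{equation}\label{eq:jump}
\nu\{N_\lambda(A_rf)\ge J\}\le C\,\frac{\log^2(2J)}{\lambda^2J}\int f^2\,d\nu ,
\end{equation}
where $C$ depends only on the number of facets. For $q>2$ the map
$f\mapsto V_q(A_rf)$ is of weak type $(1,1)$ and is bounded on $L^p(\nu)$ for
$1<p<q$, uniformly in $\nu$.

If the norm is not polyhedral, there are a compactly supported probability
measure $\nu$ and a bounded $f$ with $V_q(A_rf)=\infty$ almost everywhere, for
every $q<\infty$.
\end{thm}

We do not know whether the logarithm in \eqref{eq:jump}, or the restriction
$p<q$, can be removed. Neither is present for Lebesgue measure.

The standard proof of such inequalities compares the averages with a dyadic
martingale \cite{JKRW98,JRW03,JSW08}. It has been extended to doubling spaces in
which thin annuli have small relative measure \cite{ZK20,HL21}. We use this
comparison too, together with the random grids of Nazarov, Treil and Volberg
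\cite{NTV03}; see also \cite{MM12}. But for an arbitrary measure, $\nu(B_r(x))$
may double any number of times while $r$ doubles once, and the comparison does
not control all the jumps that occur meanwhile.

For these jumps we use a $TT^*$ argument, which leads us to estimate how much a
facet of a large ball cuts the smaller balls near it. If little mass lies along
the facet, there is nothing to prove. Otherwise, after sorting the balls into
finitely many types, we may assume that mass lies along the corresponding facet
of the smaller balls as well. A serious cut would then produce mass along two
parallel hyperplanes, and we show that this is rare. The argument is related in
spirit to Hochman's theorem on concentration of mass on boundaries \cite{H10}.
Another difference between the sup-norm and the Euclidean norm, concerning the
measure of thin annuli, was found by Buczolich and Seuret \cite{BS23}.

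\subsection{The Chacon-Ornstein theorem}

With one parameter, a much shorter $TT^*$ argument applies to the operator
theorem of Chacon and Ornstein \cite{CO60}, for which Bishop \cite{B68} proved
an upcrossing inequality.

\begin{thm}\label{thm:CO}
Let $T$ be a positive linear contraction of $L^1(\mu)$ and let $q>2$. Then
\eqref{eq:weak} and \eqref{eq:strong} hold for the ratios
$R_n(f,g)=\sum_{k=0}^nT^kf\big/\sum_{k=0}^nT^kg$, with constants depending only
on $p$ and $q$. Moreover,
\begin{equation}\label{eq:CO}
\lambda^2\int N_\lambda(R_n(hg,g))\,d\mu_g\le4\int h^2\,d\mu_g .
\end{equation}
\end{thm}

The $TT^*$ method for maximal inequalities is due to Kolmogorov and Seliverstov.
Langowski, Mirek, Wright and Wr\'obel \cite{LMWW26} have recently used duality
to prove jump inequalities for certain positivity-preserving operators on
Hilbert space.

Section \ref{sec:converse} contains the counterexamples. Section
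\ref{sec:covering} gives a covering lemma and the comparison with martingales.
In section \ref{sec:hyperplanes} we prove the lemma on parallel hyperplanes and
use it to count jumps between comparable radii. The proofs of theorems
\ref{thm:main}, \ref{thm:measures} and \ref{thm:CO} are finished in section
\ref{sec:proofs}.

\section{Norms which are not polyhedral}\label{sec:converse}

Throughout this section the norm is not polyhedral. We shall use spheres which
look horizontal near each of several small clusters, but which are tilted
enough to reach the clusters one at a time.

\begin{lem}\label{lem:example}
For every $J\ge1$ there are a probability measure $\nu$ with finite support
$F\subseteq\Z^d$, a function $f:F\to\{-1,0,1\}$ with $\int f\,d\nu=0$, and a set
$E\subseteq F$ with $\nu(E)>\frac12$, with the following property. Each $x\in E$
has radii $s_1<t_1<\dots<s_J<t_J$, none of them equal to the distance from $x$
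to a point of $F$, such that
\[
A_{s_j}f(x)\ge\tfrac1{12},\qquad A_{t_j}f(x)=0\qquad(1\le j\le J).
\]
No atom of $\nu$ has mass greater than $\frac12$.
\end{lem}

\begin{proof}
The conclusion survives dilations and small perturbations of the points, so it
is enough to construct $F$ in $\R^d$.

The norm is differentiable on a dense set. If it is differentiable at a unit
vector $u$, its derivative is a linear form $\eta$ of dual norm $1$, with
$\eta(u)=1$ and
\begin{equation}\label{eq:flat}
\|Ru+y\|=R+\eta(y)+o(1)\qquad(R\to\infty)
\end{equation}
for every $y$. There are infinitely many such forms, for otherwise the norm
would be the maximum of finitely many linear forms. Let $\xi$ be an
accumulation point of them. Put $f=1$ on $\{\xi=0\}$, $f=-1$ on $\{\xi=1\}$ and
$f=0$ elsewhere.

Let $\delta=2^{-J}$. For $0\le n\le2^J$ we construct finitely supported
probability measures $\nu_n$ such that each of the hyperplanes $\{\xi=0\}$ and
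$\{\xi=1\}$ has mass $\frac12(1-\delta)^n$, while all other atoms lie in
$\{\xi<0\}$ and have radii as in the statement. For $\nu_0$ take one atom on
each hyperplane. Since $(1-\delta)^{2^J}<\frac12$, the last measure will do.

Suppose that $\nu_n$ is given, with support $F_n$ and $n<2^J$. Choose $u$ and
$\eta\ne\pm\xi$ as above, with $\eta$ so close to $\xi$ that $\xi(u)>0$ and
$|\eta-\xi|<\frac14$ on $F_n$. The two forms are not proportional, so there is a
vector $w$ with $\xi(w)=0$ and with $W=\eta(w)$ as large as we please. Let
$x=-Ru$, where $R$ is large and is chosen after $w$. Define $\nu_{n+1}$ by
giving mass $\delta$ to $x$ and adding, for $1\le j\le J$, the translate of
$\nu_n$ by $jw$, multiplied by $2^{j-1}\delta$. We call this translate the $j$-th
copy. The total mass is $1$, no atom exceeds $\frac12$, and the two hyperplanes
have the right mass. When $W$ and $R$ are large, the balls already chosen in
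one copy meet neither the other copies nor $x$, so they keep their averages.

For the new point put
\[
s_j=R+jW+\tfrac12,\qquad t_j=R+(j+\tfrac12)W .
\]
By \eqref{eq:flat}, for $y\in F_n$ the distance from $x$ to $y+iw$ is
$R+iW+\eta(y)+o(1)$. Hence, for large $W$ and $R$, the ball $B_{t_j}(x)$ contains
precisely $x$ and the first $j$ copies. The ball $B_{s_j}(x)$ contains the same
atoms, except for those of the $j$-th copy which lie on $\{\xi=1\}$. No atom
lies on either sphere. As $f$ has integral zero on each copy, we get
$A_{t_j}f(x)=0$ and
\[
A_{s_j}f(x)\ge\frac{2^{j-1}\delta\cdot\frac12(1-\delta)^n}{2^j\delta}\ge\frac1{12},
\]
because $(1-\delta)^n\ge e^{-1}$ for $n<2^J$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:converse}]
Let $F_i,\nu_i,f_i,E_i$ be given by the lemma for $J_i=2^{i^2}$, $i\ge1$. Give
$Y=\prod_iF_i$ the non-atomic measure $\pi=\prod_i\nu_i$, and let
$h(y)=\sum_i2^{-i}f_i(y_i)$. Write $y\sim y'$ if $y$ and $y'$ differ in finitely
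many coordinates, and in that case put
\[
u(y,y')=\sum_iK_i(y_i'-y_i)\in\Z^d .
\]
Choose the integers $K_i$ to increase so fast that $y'\mapsto u(y,y')$ is
injective and the following holds: whenever $y_i\in E_i$ and $r$ is one of its
radii,
\begin{equation}\label{eq:levels}
\|u(y,y')\|\le\lceil K_ir\rceil\iff
\|y_i'-y_i\|\le r\ \text{ and }\ y_j'=y_j\text{ for all }j>i .
\end{equation}
This is possible because $r$ is not a distance from $y_i$ to a point of $F_i$,
the terms with $j<i$ can be made negligible compared with $K_i$, and a non-zero
term with $j>i$ can be made to dominate everything before it.

Let $\Z^d$ act by shifts on $\Omega=(Y\cup\{*\})^{\Z^d}$. Define
$\iota:Y\to\Omega$ by writing the symbol $y'$ at the site $u(y,y')$ for each
$y'\sim y$, and $*$ at all other sites. Then $T^u\iota(y)=\iota(y')$ if
$u=u(y,y')$, and $T^u\iota(y)\notin\iota(Y)$ for all other $u$. Let $\mu_0$ be
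the image of $\pi$, and let $\mu=\sum_uc_u\,\mu_0\circ T^u$ with positive
summable coefficients $c_u$. The action is non-singular for $\mu$. It is free,
since the symbol $y$ occurs only once in $\iota(y)$, and it is ergodic by
Kolmogorov's zero-one law. Put $g=d\mu_0/d\mu$ and regard $h$ as a function on
$\iota(Y)$, extended by zero.

We have $(\widehat T^ug)\mu=\mu_0\circ T^u$. So at $\iota(y)$ the quotient
$\widehat T^ug/g$ equals $\prod_j\nu_j(y_j')/\nu_j(y_j)$ if $u=u(y,y')$, and
vanishes for other $u$. In the situation of \eqref{eq:levels} this gives
\[
R_{\lceil K_ir\rceil}(hg,g)(\iota(y))
=2^{-i}A_rf_i(y_i)+\sum_{j>i}2^{-j}f_j(y_j),
\]
where the average refers to $\nu_i$. Therefore the $q$-variation is at least
$2^{-i}J_i^{1/q}/12$ whenever $y_i\in E_i$. Almost surely this happens for
infinitely many $i$, and the bound tends to infinity.
\end{proof}

The last assertion of theorem \ref{thm:measures} comes from the same product.
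Let $\nu$ be the image of $\pi$ under $y\mapsto x=\sum_i\varepsilon_iy_i$, where
$\varepsilon_i$ decreases very fast. This map is injective, so we may put
$f(x)=h(y)$. The analogue of \eqref{eq:levels} holds for the ball
$B_{\varepsilon_ir}(x)$, with $j<i$ in place of $j>i$. Hence
\[
A_{\varepsilon_ir}f(x)=2^{-i}A_rf_i(y_i)+\sum_{j<i}2^{-j}f_j(y_j),
\]
and we conclude as before.

\section{A covering lemma and comparison with martingales}\label{sec:covering}

A polyhedral norm has the form $\|u\|=\max_{1\le a\le D}|\xi_a(u)|$, so it
embeds isometrically in $\R^D$ with the sup-norm $|\cdot|$. By pushing $\nu$
forward we see that it suffices to prove \eqref{eq:jump} in that space. In this
section and the next, $\nu$ is a Radon measure on $\R^D$, balls and distances
refer to $|\cdot|$, and $C$ denotes constants which depend only on $D$. Inner
products and norms of functions are taken with respect to $\nu$. We write $f_Q$
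for the mean of $f$ on $Q$, with $f_Q=0$ if $\nu(Q)=0$, and we put
$k_B=1_B/\nu(B)$.

Fix a translate of the standard grid of half-open dyadic cubes. The word
\emph{cube} is reserved for members of this grid, and $\ell(X)$ is the side of
$X$. Let $\mathbb E_k$ be the conditional expectation with respect to the cubes
of side $2^k$. Let $m$ be the least integer with $\kappa:=2^m\ge400D$, and let
$X^+$ be the cube of side $\kappa\ell(X)$ which contains $X$.

\begin{defn}
A cube $X$ is \emph{good} if its distance from the complement of $X^+$ exceeds
$20\ell(X)$. A ball $B=B_r(x)$ is \emph{attached} to $X$ if $x\in X$ and
$4\ell(X)\le r<8\ell(X)$; note that then $X\subseteq B$. The \emph{tent} over
$B$ is
\[
\tent(B)=\{(y,\rho)\in\R^D\times[0,\infty)\,:\,\rho\le\kappa r,\ |y-x|\le r+\kappa\rho\}.
\]
\end{defn}

The following form of convexity will be used twice.

\begin{lem}\label{lem:inward}
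Let $0<\ell\le\ell'\le r'/4$ and $\eta\ge0$. If $|y-x'|\le r'+\eta$ and
$\big|\frac{z-y}{\ell}-\frac{x'-y}{\ell'}\big|\le2$, then
$|z-x'|\le r'+\eta-2\ell$.
\end{lem}

\begin{proof}
We can write $z-x'=(1-\ell/\ell')(y-x')+\ell e$ with $|e|\le2$. The first term
has norm at most $r'+\eta-4\ell$.
\end{proof}

Next is a version of the Besicovitch covering lemma \cite{B45,M47} in which the
tents, and not only the balls, have bounded multiplicity.

\begin{lem}\label{lem:cover}
Let $\X$ be a finite family of cubes, and for each $X\in\X$ let $B_X$ be a ball
attached to $X$. There is a subfamily $\X'$ such that
\begin{enumerate}
\item every $X\in\X$ is contained in $B_Z$ for some $Z\in\X'$ with
$\ell(Z)\ge\ell(X)$;
\item the sets $\tent(B_Z)$, $Z\in\X'$, have multiplicity at most $C$, and hence
so do the balls $B_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Go through the cubes in order of non-increasing size, and select $X$ unless it
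is contained in $B_Z$ for a previously selected $Z$. This gives (1).

Fix $(y,\rho)$ and consider the selected cubes $X$ with
$(y,\rho)\in\tent(B_X)$. Each of them has $\ell(X)\ge\rho/8\kappa$ and lies
within distance $C\ell(X)$ of $y$. So at most $C$ of them have
$\ell(X)<\kappa\rho$. To each of the others associate the vector
$(x-y)/\ell(X)$, where $x$ is the center of $B_X$. Its norm is at most $9$.
Suppose that $Z$ was selected before $X$, and that their vectors differ by at
most $1$. Then lemma \ref{lem:inward}, with $\eta=\kappa\rho\le\ell(X)$, shows
that every $z\in X$ lies in $B_Z$, which is impossible. So the vectors are
$1$-separated, and there are at most $C$ of them.
\end{proof}

\begin{cor}\label{cor:maximal}
Let $w$ be a measure on $\R^D\times[0,\infty)$ of finite total mass $\|w\|$. If
each $X\in\X$ has an attached ball $B$ with $w(\tent(B))>\Lambda\nu(B)$, then
$\nu(\bigcup\X)\le C\|w\|/\Lambda$.
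\end{cor}

\begin{proof}
Sum the inequality over the balls selected by the lemma.
\end{proof}

Taking $w=|f|\nu\times\delta_0$, we see that the cubes having an attached ball
$B$ with $|f|_B>\alpha$ cover a set of mass at most $C\|f\|_1/\alpha$. This
includes the usual weak type $(1,1)$ inequality for $\sup_r|A_rf|$.

We now compare ball averages with the dyadic martingale. The comparison is
stated in the dual form in which it will be applied.

\begin{lem}\label{lem:martingale}
Let $\X$ be a finite family of good cubes of positive mass. For $X\in\X$ let
$\psi_X$ be a sum of at most $n(X)$ terms $\pm k_B$, with $B$ attached to $X$.
Suppose that $n(X)\ge1$, $\|\psi_X\|_1\le L$ and $\|\psi_X\|_\infty\le2/\nu(X)$.
Then
\[
\Big|\sum_{X\in\X}\nu(X)\langle f-f_{X^+},\psi_X\rangle\Big|
\le C\|f\|_2\Big(L\sum_{X\in\X}n(X)\nu(X)\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
If $\ell(X)=2^k$, then on the support of $\psi_X$ we have
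\[
f-f_{X^+}=(f-\mathbb E_kf)+(\mathbb E_kf-\mathbb E_{k+m}f)1_{X^+}.
\]
By orthogonality of martingale differences, the squared $L^2$ norms of the
second terms add up to at most $m\kappa^D\|f\|_2^2$. Since
$\|\psi_X\|_2^2\le2L/\nu(X)$, Cauchy-Schwarz gives the required bound for their
contribution.

As for the first terms, $\psi_X$ is supported on the cubes $X^v=X+\ell(X)v$ with
$v\in\Z^d$ and $|v|\le8$. Thus
\[
\langle f-\mathbb E_kf,\psi_X\rangle=\sum_{|v|\le8}\langle f,u_X^v\rangle,
\qquad u_X^v=\big(\psi_X-(\psi_X)_{X^v}\big)1_{X^v}.
\]
Fix $v$ and write $u_X=u_X^v$. This function has integral zero, and
$\|u_X\|_1\le2L$. It is enough to show that
\begin{equation}\label{eq:gram}
\Big\|\sum_X\nu(X)u_X\Big\|_2^2\le12L\sum_Xn(X)\nu(X).
\end{equation}

Let $\ell(X)\le\ell(Z)$. Then $\langle u_X,u_Z\rangle=0$ unless
$X^v\subseteq Z^v$, in which case it equals $\langle u_X,\psi_Z\rangle$. Let
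$B=B_r(x')$ be one of the balls which occur in $\psi_Z$. We have
$|\langle u_X,k_B\rangle|\le2L/\nu(B)$, and this inner product vanishes unless
$X^v$ meets both $B$ and its complement. Suppose that it does, and take
$y\in X^v\cap B$ and $z\in X$. The vectors $(z-y)/\ell(X)$ and $(x'-y)/\ell(Z)$
are both within $1$ of $-v$, so lemma \ref{lem:inward} applies with $\eta=0$.
Also, $z$ is within $9\ell(X)$ of a point outside $B$. Hence
\[
2\ell(X)\le r-|z-x'|\le9\ell(X).
\]
It follows that these cubes $X$ lie in $B$ and have multiplicity at most $3$, so
their masses add up to at most $3\nu(B)$. Consequently
\[
\sum_{X:\,\ell(X)\le\ell(Z)}\nu(X)|\langle u_X,u_Z\rangle|\le6L\,n(Z).
\]
Multiplying by $2\nu(Z)$ and summing over $Z$ gives \eqref{eq:gram}.
\end{proof}

\section{Parallel hyperplanes and jumps between comparable radii}
\label{sec:hyperplanes}

So far we have used only the convexity of balls. We now use the fact that their
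facets point in finitely many directions. \emph{Hyperplane} will always mean a
set of the form $\{y:y_a=h\}$, and $a\in\{1,\dots,D\}$ is its direction.

Let $\X$ be a finite family of good cubes of positive mass, with a point
$x_X\in X$ chosen in each. For $4\ell(X)\le r<8\ell(X)$ write
$B_r^X=B_r(x_X)$. All these balls lie in $X^*=B_{8\ell(X)}(x_X)$.

\begin{defn}
A cube $Z\in\X$ \emph{touches} a hyperplane $H$ if $Z^*$ meets $H$. It is a
\emph{neighbor} of $B=B_r^X$ if $\ell(Z)\le\ell(X)$ and $Z^*$ meets $B$. The
\emph{load} $P(B,H)$ is the sum of $\nu(Z)$ over the neighbors $Z$ of $B$ which
touch $H$.
\end{defn}

For any cube $Q$, let $\Phi(Q,H)$ be the sum of $\nu(Z)$ over those $Z\in\X$
which are contained in $Q$ and touch $H$. Let $\Phi_a(Q)$ be the maximum of
$\Phi(Q,H)$ over the hyperplanes of direction $a$. Put $\beta(Q)=\nu(Q)$ if
$Q\in\X$ and $\beta(Q)=0$ otherwise, and define
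\[
\Delta_a(Q)=\beta(Q)+\sum_{Q'\text{ child of }Q}\Phi_a(Q')-\Phi_a(Q).
\]
This number is non-negative. It records what is lost when all the children of
$Q$ must use the same hyperplane. By telescoping, for every cube $Q_0$ we have
\[
\sum_{Q\subseteq Q_0}\Delta_a(Q)=\sum_{Q\subseteq Q_0}\beta(Q)-\Phi_a(Q_0).
\]
Let $c_Q$ be the center of $Q$, and let $w$ be the measure which gives the point
$(c_Q,\ell(Q))$ the mass $\beta(Q)+\sum_a\Delta_a(Q)$. Then
\begin{equation}\label{eq:wmass}
\|w\|\le(D+1)\sum_{X\in\X}\nu(X).
\end{equation}
If $Z$ is a neighbor of $B=B_r^X$, then $|c_Z-x_X|\le r+9\ell(Z)$. Therefore
\begin{equation}\label{eq:neighbors}
\sum_{Z\text{ neighbor of }B}\nu(Z)\le w(\tent(B)).
\end{equation}

In particular each load $P(B,H)$ is bounded by the mass of the tent over $B$.
The next lemma says that, given two separated parallel hyperplanes, one of the
two loads is bounded by the mass of the tent over a \emph{smaller} ball.

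\begin{lem}\label{lem:parallel}
Let $X\in\X$ and $4\ell(X)\le r_0<r<8\ell(X)$. If $H$ and $H'$ are parallel
hyperplanes at distance at least $r-r_0$ from each other, then
\[
\min\{P(B_r^X,H),\,P(B_r^X,H')\}\le w(\tent(B_{r_0}^X)).
\]
\end{lem}

\begin{proof}
Let $a$ be the common direction, put $\rho=r-r_0$, and let $\sigma$ be the power
of $2$ with $\rho/200<\sigma\le\rho/100$. Since $X$ is good, all neighbors of
$B_r^X$ lie in $X^+$. Let $\mathcal T$ be the family of cubes $Q\subseteq X^+$
which have $\ell(Q)>\sigma$ and contain a neighbor of $B_r^X$. This is a finite
tree with root $X^+$. For $Q\in\mathcal T$ we have $\ell(Q)\le\kappa r_0$ and
\[
|c_Q-x_X|\le r+9\ell(Q)\le r_0+209\,\ell(Q).
\]
So $(c_Q,\ell(Q))\in\tent(B_{r_0}^X)$, and
\begin{equation}\label{eq:tree}
\sum_{Q\in\mathcal T}\big(\beta(Q)+\Delta_a(Q)\big)\le w(\tent(B_{r_0}^X)).
\end{equation}

Let $\mathcal L$ consist of those children of members of $\mathcal T$ which are
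not themselves in $\mathcal T$. Choose $H_0$ of direction $a$ with
$\Phi(X^+,H_0)=\Phi_a(X^+)$. Then
\[
\Phi_a(X^+)\le\sum_{Q\in\mathcal T}\beta(Q)+\sum_{Q\in\mathcal L}\Phi(Q,H_0),
\]
and telescoping gives
\begin{equation}\label{eq:leaves}
\begin{split}
\sum_{Q\in\mathcal T}\Delta_a(Q)
&=\sum_{Q\in\mathcal T}\beta(Q)+\sum_{Q\in\mathcal L}\Phi_a(Q)-\Phi_a(X^+)\\
&\ge\sum_{Q\in\mathcal L}\big(\Phi_a(Q)-\Phi(Q,H_0)\big).
\end{split}
\end{equation}
All terms of the last sum are non-negative.

One of $H,H'$ is at distance at least $\rho/2$ from $H_0$; say it is $H$. Let
$Z$ be a neighbor of $B_r^X$ which touches $H$. If $\ell(Z)>\sigma$, then
$Z\in\mathcal T$. Otherwise $Z$ lies in a cube $Q\in\mathcal L$ of side
$\sigma$. No member of $\X$ inside this $Q$ touches $H_0$, for that would give
$\dist(H,H_0)\le17\sigma<\rho/2$. The term of $Q$ in the last sum of
\eqref{eq:leaves} is therefore at least $\Phi(Q,H)$. Adding up the two kinds of
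neighbors, we find that $P(B_r^X,H)$ is at most the left hand side of
\eqref{eq:tree}.
\end{proof}

We come to the main estimate.

\begin{thm}\label{thm:short}
Let $\X$ and the points $x_X$ be as above, and let $f\in L^2(\nu)$, $\lambda>0$
and $J\ge1$. Suppose that
\begin{enumerate}
\item for each $X\in\X$ there are $n=n(X)\ge1$ pairs of radii
\[
4\ell(X)\le s_1<t_1\le s_2<t_2\le\dots\le s_n<t_n<8\ell(X)
\]
with $|A_{t_i}f(x_X)-A_{s_i}f(x_X)|>\lambda$;
\item $\sum_{X\in\X}n(X)1_X\le2J$.
\end{enumerate}
Then
\[
\Theta:=\sum_{X\in\X}n(X)\nu(X)\le C\,\frac{\log^2(2J)}{\lambda^2}\,\|f\|_2^2 .
\]
\end{thm}

\begin{proof}
Write $b_X(r)=\nu(B_r^X)$. Radii associated with $X$ always lie in
$[4\ell(X),8\ell(X))$.

\medskip\noindent\textbf{Discarding cubes with heavy tents.}
Call $X\in\X$ \emph{tame} if
\[
w(\tent(B_r^X))\le\Lambda\,b_X(r)\qquad\text{for all }r .
\]
By corollary \ref{cor:maximal} and \eqref{eq:wmass}, the other cubes cover a set
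of mass at most $C_0\Theta/\Lambda$, where $C_0\ge1$ depends only on $D$. Set
\[
\Lambda=4C_0J,\qquad\varepsilon=\frac1{J\Lambda},\qquad M=\varepsilon^{-2}.
\]
By hypothesis (2), the tame cubes then account for at least half of $\Theta$.
Neighbors and loads continue to refer to the whole family $\X$.

To a pair $(s,t)$ of $X$ associate the \emph{kernel}
$\pm(k_{B_t^X}-k_{B_s^X})$, with the sign chosen so that its inner product with
$f$ exceeds $\lambda$. If $\Psi_X$ is the sum of the kernels of $X$, then
\begin{equation}\label{eq:lower}
\tfrac12\lambda\Theta\le\sum_{X\text{ tame}}\nu(X)\langle f,\Psi_X\rangle .
\end{equation}
We shall bound the right hand side by $C\log(2J)\,\Theta^{1/2}\|f\|_2$, which
proves the theorem.

\medskip\noindent\textbf{Sorting the pairs.}
Label the $2D$ facets of a ball $B$ by their outer normals $e$, and let $H_e(B)$
be the hyperplane containing the facet $e$. Say that $e$ is \emph{loaded} at
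$(X,r)$ if there is a radius $r^+\ge r$ with
\[
P\big(B_{r^+}^X,H_e(B_{r^+}^X)\big)>\varepsilon\,b_X(r).
\]
The \emph{type} of $(X,r)$ is the set of loaded facets. It can only shrink as
$r$ increases. Call a pair $(s,t)$ of $X$ \emph{regular} if $(X,s)$ and $(X,t)$
have the same type and
\begin{equation}\label{eq:high}
b_X(s)>M\,b_X(4\ell(X)).
\end{equation}

\medskip\noindent\textbf{Pairs which are not regular.}
Let $\psi_X$ be the sum of the kernels of these pairs. The $L^1$ norm of a
kernel is
\[
2\Big(1-\frac{b_X(s)}{b_X(t)}\Big)\le\min\Big\{2,\ 2\log\frac{b_X(t)}{b_X(s)}\Big\}.
\]
At most $2D$ pairs change type. Among the pairs which violate \eqref{eq:high},
all but the last have $b_X(t)\le M\,b_X(4\ell(X))$. Hence
$\|\psi_X\|_1\le4D+2+2\log M$. For fixed $y$, the function
$r\mapsto k_{B_r^X}(y)$ vanishes until the ball reaches $y$ and is
non-increasing afterwards, so $\|\psi_X\|_\infty\le2/\nu(X)$. Also
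$\int\psi_X\,d\nu=0$. By lemma \ref{lem:martingale}, these pairs contribute at
most $C(\Theta\log(2J))^{1/2}\|f\|_2$ to \eqref{eq:lower}.

\medskip\noindent\textbf{Regular pairs: reduction to a single ball.}
There are $2^{2D}$ types. Fix one, $\tau$, and from now on consider only regular
pairs of type $\tau$ belonging to tame cubes. Let $\psi_X$ now be the sum of the
kernels of these pairs of $X$. It is enough to show that
\begin{equation}\label{eq:TT}
\Big\|\sum_X\nu(X)\psi_X\Big\|_2^2\le C\log^2(2J)\,\Theta .
\end{equation}
The left hand side is at most
\[
2\sum_{X'}\nu(X')\sum_{X:\,\ell(X)\le\ell(X')}\nu(X)\,|\langle\psi_X,\psi_{X'}\rangle|,
\]
and $\psi_{X'}$ is a sum of at most $2n(X')$ terms $\pm k_{B'}$. Fix $X'$ and one
of these balls $B'$, and put
\[
\varphi_X(r)=\frac{\nu(B_r^X\cap B')}{\nu(B_r^X)} .
\]
Then \eqref{eq:TT} follows from
\begin{equation}\label{eq:row}
\sum_{X:\,\ell(X)\le\ell(X')}\nu(X)\sum_{(s,t)}|\varphi_X(t)-\varphi_X(s)|
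\le C\log^2(2J)\,\nu(B'),
\end{equation}
where the inner sum runs over the pairs of $X$ under consideration.

Only neighbors of $B'$ contribute to \eqref{eq:row}. Since $X'$ is tame,
\eqref{eq:neighbors} gives
\begin{equation}\label{eq:crude}
\sum_{X\text{ neighbor of }B'}\nu(X)\le\Lambda\,\nu(B').
\end{equation}
If $B_t^X$ meets none of the hyperplanes $H_e(B')$, then it lies inside $B'$ or
outside $B'$, and $\varphi_X(t)=\varphi_X(s)$. We may therefore fix a facet $e$,
put $H=H_e(B')$, and restrict \eqref{eq:row} to neighbors $X$ of $B'$ and to
pairs for which $B_t^X$ meets $H$. Each inner sum is at most $n(X)\le2J$.

If $e\notin\tau$, then $P(B',H)\le\varepsilon\nu(B')$. The restricted sum is then
at most $2J\varepsilon\nu(B')\le2\nu(B')$, and we are done. So assume that
$e\in\tau$. For each remaining cube $X$ let
\[
r_0=r_0(X)=\max\{4\ell(X),\,\dist(x_X,H)\}
\]
be the first radius at which $B_r^X$ meets $H$. All remaining pairs have
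$t\ge r_0$. Call such a pair \emph{early} if $b_X(s)\le M\,b_X(r_0)$, and
\emph{late} otherwise.

\medskip\noindent\textbf{Early pairs.}
If $X$ has an early pair, then $r_0>4\ell(X)$ by \eqref{eq:high}. Every point of
$X$ is then at distance between $3\ell(X)$ and $9\ell(X)$ from $H$. So the cubes
which have early pairs form a family of multiplicity at most $2$.

Let $\varphi_X^*=\sup_r\varphi_X(r)$. Divide the radii $r\ge r_0$ into the
intervals
\[
I_j=\{r\ge r_0\,:\,2^j\le b_X(r)/b_X(r_0)<2^{j+1}\},\qquad j\ge0 .
\]
At most $2+\log_2M$ early pairs fail to lie in a single $I_j$, and each of these
contributes at most $\varphi_X^*$ to the inner sum. The other early pairs lie in
intervals $I_j$ with $j\le\log_2M$. Since
\[
|\varphi_X(t)-\varphi_X(s)|\le
\frac{\nu\big((B_t^X\setminus B_s^X)\cap B'\big)+\varphi_X^*\,\nu(B_t^X\setminus B_s^X)}{b_X(t)},
\]
the pairs in any one $I_j$ contribute at most $3\varphi_X^*$ together. Thus the
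early pairs of $X$ contribute at most $C\log(2J)\,\varphi_X^*$.

By corollary \ref{cor:maximal}, the cubes with $\varphi_X^*>\alpha$ cover a set
of mass at most $C\nu(B')/\alpha$. We use this for $\alpha>\varepsilon$ and
\eqref{eq:crude} for $\alpha\le\varepsilon$. Summing over the cubes which have
early pairs,
\[
\sum\nu(X)\varphi_X^*\le\varepsilon\Lambda\,\nu(B')
+\int_\varepsilon^1\frac{2C\nu(B')}\alpha\,d\alpha\le C\log(2J)\,\nu(B').
\]
So the early pairs obey the bound in \eqref{eq:row}.

\medskip\noindent\textbf{Late pairs.}
By \eqref{eq:crude}, the late pairs with
$\varphi_X(s),\varphi_X(t)\le\varepsilon$ contribute at most
$2J\varepsilon\Lambda\,\nu(B')=2\nu(B')$. Let $\mathcal Y$ be the family of cubes
which have some other late pair. It remains to show that
\begin{equation}\label{eq:late}
\sum_{X\in\mathcal Y}\nu(X)\le\frac CJ\,\nu(B').
\end{equation}

Each $X\in\mathcal Y$ has a radius $r$ of type $\tau$ with
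$b_X(r)>M\,b_X(r_0)$ and $\varphi_X(r)>\varepsilon$. Put $B_X=B_r^X$. Because
$e\in\tau$, there is an $r^+\ge r>r_0$ such that the hyperplane
$H'=H_e(B_{r^+}^X)$ satisfies
\[
P(B_{r^+}^X,H')>\varepsilon M\,b_X(r_0)\ge\Lambda\,b_X(r_0)\ge w(\tent(B_{r_0}^X)).
\]
The last inequality holds because $X$ is tame. Now $H'$ is parallel to $H$, and
$H$ meets $B_{r_0}^X$, so the two are at distance at least $r^+-r_0$. By lemma
\ref{lem:parallel} it must be the load on $H$ that is small:
\[
P(B_X,H)\le P(B_{r^+}^X,H)\le\Lambda\,b_X(r_0)
\le\frac\Lambda{\varepsilon M}\,\nu(B_X\cap B')=\frac1J\,\nu(B_X\cap B').
\]

Apply lemma \ref{lem:cover} to the balls $B_X$, $X\in\mathcal Y$, and let
$\mathcal Y'$ be the selected subfamily. Every $X\in\mathcal Y$ touches $H$ and
is a neighbor of $B_Z$ for some $Z\in\mathcal Y'$. Therefore
\[
\sum_{X\in\mathcal Y}\nu(X)\le\sum_{Z\in\mathcal Y'}P(B_Z,H)
\le\frac1J\sum_{Z\in\mathcal Y'}\nu(B_Z\cap B')\le\frac CJ\,\nu(B').
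\]
This is \eqref{eq:late}. It completes the proof of \eqref{eq:row}, and hence of
the theorem.
\end{proof}

\section{Proof of the variational inequalities}\label{sec:proofs}

Averages and ratios are right-continuous in $r$, so $V_q$ and $N_\lambda$ can be
computed using rational radii. By monotone convergence we may assume throughout
that $r$ ranges over a finite set, provided that the constants do not depend on
this set.

\subsection*{Proof of the jump inequality \eqref{eq:jump}}

We work in $\R^D$ with the sup-norm. Let $E$ be a bounded Borel set on which
$N_\lambda(A_rf)\ge J$, and for each $x\in E$ choose, measurably, $J$ pairs
$(s,t)$ which witness this. Say that $r$ has \emph{level} $k$ if
$4\cdot2^k\le r<8\cdot2^k$. Call a pair of $x$ \emph{good} if the cubes to which
$B_s(x)$ and $B_t(x)$ are attached are both good.

Translate the standard grid by a uniformly random vector in $[0,2^K)^D$, where
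$K$ exceeds every level by at least $m$. For given $x$ and $k$, the cube of side
$2^k$ containing $x$ fails to be good with probability at most
$42D/\kappa\le\frac18$. So with probability at least $\frac12$, at least $J/2$
of the pairs of $x$ are good. By Fubini's theorem we can fix a grid for which
this holds on a subset of $E$ of mass at least $\frac12\nu(E)$. Ignoring a null
set, we need only consider the finitely many cubes of positive mass which meet
$E$ and belong to one of our levels.

Call a good pair \emph{short} if $s$ and $t$ have the same level, and
\emph{long} otherwise. Let $E_1$ be the set of points with at least $J/4$ long
pairs, and $E_2$ the set of points with at least $J/4$ short pairs. Then
$\nu(E)\le2\nu(E_1)+2\nu(E_2)$.

Let $\X_1$ be the family of good cubes $X$ which have an attached ball $B$ with
$|f_B-f_{X^+}|>\lambda/3$. Lemma \ref{lem:martingale}, with $\psi_X=\pm k_B$ and
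$L=n(X)=1$, gives $\sum_{X\in\X_1}\nu(X)\le C\lambda^{-2}\|f\|_2^2$. Each level
contains endpoints of at most two long pairs of $x$. So the number of long pairs
of $x$ is at most
\[
2\sum_{X\in\X_1}1_X(x)+N_{\lambda/3}\big((\mathbb E_kf(x))_k\big).
\]
The jump inequality for martingales \cite{PX88,B89,JKRW98} states that
$\lambda^2\int N_\lambda(\mathbb E_kf)\,d\nu\le C\|f\|_2^2$. Hence
$\nu(E_1)\le C\|f\|_2^2/(\lambda^2J)$.

For each good cube $X$, choose a point $x_X\in X\cap E$ which has the largest
number of short pairs at the level of $X$, and let $n(X)\le J$ be that number.
Let $\X$ consist of those $X$ for which $n(X)\ge1$ and
$\sum_{Z\supsetneq X}n(Z)<J$. Then $\sum_{X\in\X}n(X)1_X$ is at most $2J$
everywhere and at least $J/4$ on $E_2$. Theorem \ref{thm:short} gives
$\nu(E_2)\le C\log^2(2J)\|f\|_2^2/(\lambda^2J)$, and \eqref{eq:jump} follows.
\hfill\qedsymbol

\subsection*{From jumps to variation}

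Since the weight $g$ is arbitrary, we can reach $L^1$ by changing the weight,
and no Calder\'on-Zygmund decomposition is needed. The last step of the
following proof is standard \cite{B89,JSW08}.

\begin{prop}\label{prop:variation}
Let $(S_r)$ be a finite ordered family of positive linear maps from $L^1(\mu)$
to measurable functions, and let $R_r(f,g)=S_rf/S_rg$. Suppose that there is a
constant $C_1$ such that, for every $0\le g\in L^1(\mu)$, we have $S_rg>0$
$\mu_g$-almost everywhere and
\begin{align}
\mu_g\{\sup_r|R_r(hg,g)|>\alpha\}&\le\frac{C_1}\alpha\int|h|\,d\mu_g,\label{eq:M}\\
\mu_g\{N_\lambda(R_r(hg,g))\ge J\}&\le C_1\frac{\log^2(2J)}{\lambda^2J}\int h^2\,d\mu_g
\label{eq:J}
\end{align}
for all $h$, all $\alpha,\lambda>0$ and all integers $J\ge1$. Then
\eqref{eq:weak} and \eqref{eq:strong} hold for $q>2$, with constants depending
only on $C_1$, $p$ and $q$.
\end{prop}

\begin{proof}
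Fix $g$ and exponents $2\le p<\gamma<\theta<q$. Abbreviate
$N_\lambda(R_r(f,g))$ to $N_\lambda(f)$. Removing from $h$ its part where
$|h|\le\lambda/4$ changes each ratio by at most $\lambda/4$. Applying
\eqref{eq:J} to the remaining part, with $\lambda/2$ in place of $\lambda$, we
get
\begin{equation}\label{eq:Jp}
\mu_g\{N_\lambda(hg)\ge J\}\le C(\lambda J^{1/\gamma})^{-p}\int|h|^p\,d\mu_g .
\end{equation}

Next let $0\le f\in L^1(\mu)$ and $\alpha>0$. Put $g'=g+f/\alpha$ and write
$f/\alpha=h'g'$ with $0\le h'\le1$. Then $\mu_g\le\mu_{g'}$,
\[
\int(h')^2\,d\mu_{g'}\le\int h'\,d\mu_{g'}=\frac1\alpha\int f\,d\mu,
\qquad R_r(h'g',g')=\frac{R_r(f,g)}{\alpha+R_r(f,g)} .
\]
By \eqref{eq:M} for $g'$, the set where $\sup_rR_r(f,g)>\alpha$ has
$\mu_g$-measure at most $2C_1\alpha^{-1}\int f\,d\mu$. Outside this set, a
$\lambda$-jump of $R_r(f,g)$ is a $\frac\lambda{4\alpha}$-jump of
$R_r(h'g',g')$. Taking $\alpha=\lambda J^{1/\gamma}$ and using \eqref{eq:J} for
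$g'$, we obtain
\begin{equation}\label{eq:J1}
\mu_g\{N_\lambda(f)\ge J\}\le C(\lambda J^{1/\gamma})^{-1}\int|f|\,d\mu .
\end{equation}
This bound and the maximal inequality extend to signed $f$ by splitting it into
positive and negative parts. Since $N_\lambda$ takes integer values,
\eqref{eq:Jp} and \eqref{eq:J1} hold for all real $J>0$.

Finally, suppose that at some point $\sup_r|R_r(f,g)|\le\alpha/2$ and
$N_{2^{-j}\alpha}(f)<2^{j\theta}$ for every $j\ge1$. Grouping the increments by
size, we have at that point
\[
V_q(R_r(f,g))^q\le\sum_{j\ge1}(2^{1-j}\alpha)^q\,2^{j\theta}\le C\alpha^q .
\]
With $\lambda=2^{-j}\alpha$ and $J=2^{j\theta}$, the bounds \eqref{eq:Jp} and
\eqref{eq:J1} are summable in $j$, because $\theta>\gamma$. Together with the
maximal inequality this proves \eqref{eq:weak}. It also shows that the sublinear
map $h\mapsto V_q(R_r(hg,g))$ is of weak type $(p,p)$ for every $2\le p<q$. The
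Marcinkiewicz interpolation theorem now gives \eqref{eq:strong}.
\end{proof}

\subsection*{Proof of theorem \ref{thm:measures}}

Only the variational bounds remain to be proved. Take $\mu=\nu$ and
$S_rf(x)=\int_{B_r(x)}f\,d\nu$. The hypotheses of proposition
\ref{prop:variation} are the maximal inequality and \eqref{eq:jump} for the
measure $g\nu$. Apply the proposition with $g=1_{B_N}$ and let $N\to\infty$.
\hfill\qedsymbol

\subsection*{Proof of theorem \ref{thm:main}}

We verify \eqref{eq:M} and \eqref{eq:J} by Calder\'on's transference principle
\cite{C68}. For almost every $\omega$, the measure
$d\nu_\omega(u)=\widehat T^ug(\omega)\,du$ on $G$ is a Radon measure on $\R^d$.
Put $h_\omega(u)=h(T^u\omega)$. By the cocycle identity for Radon-Nikodym
derivatives, for almost every $\omega$ and $\nu_\omega$-almost every $v$ we have
\[
R_r(hg,g)(T^v\omega)=A_rh_\omega(v),
\]
where the average refers to $\nu_\omega$.

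Let $E=\{N_\lambda(R_r(hg,g))\ge J\}$, let $\rho$ be the largest of our finitely
many radii, and let $v_N$ be the Haar measure of $B_N\cap G$. The operators
$\widehat T^u$ preserve integrals. So, applying \eqref{eq:jump} to
$h_\omega1_{B_{N+\rho}}$,
\begin{align*}
v_N\,\mu_g(E)&=\int\nu_\omega\{u\in B_N:T^u\omega\in E\}\,d\mu(\omega)\\
&\le C\frac{\log^2(2J)}{\lambda^2J}\int\!\!\int_{B_{N+\rho}}h_\omega^2\,d\nu_\omega\,d\mu(\omega)
=C\frac{\log^2(2J)}{\lambda^2J}\,v_{N+\rho}\int h^2\,d\mu_g .
\end{align*}
Since $v_{N+\rho}/v_N\to1$, this gives \eqref{eq:J}. The same computation
derives \eqref{eq:M} from the maximal inequality for $\nu_\omega$, as in
\cite{B83}. Proposition \ref{prop:variation} completes the proof.
\hfill\qedsymbol

\subsection*{Proof of theorem \ref{thm:CO}}

Let $S_n=\sum_{k=0}^nT^k$. Here \eqref{eq:M} is Hopf's maximal inequality
\cite{K85}, so by proposition \ref{prop:variation} it is enough to prove
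\eqref{eq:CO}. Let $n$ range over a finite set, and put
$\Theta=\int N_\lambda(R_n(hg,g))\,d\mu_g$.

At each point of $\{g>0\}$ choose, measurably, $N_\lambda$ pairs $(s,t)$ which
witness the jumps. Define coefficients $c_n$ by the identity
$\sum_nc_nz_n=\sum_{(s,t)}\pm(z_t-z_s)$, the signs being those of the jumps.
Then $\sum_n|c_n|\le2N_\lambda$, and $|\sum_nc_nz_n|\le1$ for every monotone
sequence $(z_n)$ in $[0,1]$. Define bounded functions
\[
a_n=\frac{g\,c_n}{S_ng},\qquad b_k=\sum_{n\ge k}a_n,\qquad
F_k=\sum_{j\ge0}T^{*j}b_{k+j},
\]
with $a_n=0$ on $\{g=0\}$. All the sums are finite, and
\[
\lambda\Theta\le\sum_n\int a_n\,S_n(hg)\,d\mu=\int hF_0\,d\mu_g .
\]
By Cauchy-Schwarz it suffices to show that $\int F_0^2\,d\mu_g\le4\Theta$.

The operator $T^*$ is positive and $T^*1\le1$, so $(T^*F)^2\le T^*(F^2)$. As
$F_k=b_k+T^*F_{k+1}$, it follows that
\[
F_k^2\le b_k(b_k+2T^*F_{k+1})+T^*(F_{k+1}^2).
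\]
Integrate this against $T^kg$ and sum over $k$. With $\theta_0=1$ and
$\theta_j=2$ for $j\ge1$, the result is
\begin{align*}
\int F_0^2\,d\mu_g&\le\sum_k\int(T^kg)\,b_k\,(b_k+2T^*F_{k+1})\,d\mu\\
&=\sum_n\sum_{j=0}^n\theta_j\int(T^{*j}a_n)\sum_{k=0}^{n-j}b_k\,T^kg\,d\mu .
\end{align*}
For every $K$ we have
\[
\Big|\sum_{k=0}^Kb_k\,T^kg\Big|=g\,\Big|\sum_nc_n\frac{S_{\min\{n,K\}}g}{S_ng}\Big|\le g,
\]
because the fractions lie in $[0,1]$ and do not increase with $n$. Therefore
\[
\int F_0^2\,d\mu_g\le2\sum_n\int|a_n|\,S_ng\,d\mu=2\sum_n\int|c_n|\,d\mu_g\le4\Theta,
\]
as required.\hfill\qedsymbol

\end{document}
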